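\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\BC}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\D}{\mathbf D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Necessity of the tensor freeness conditions]{A Short Proof of the Necessity of the Tensor Freeness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $K$ families of $*$-free variables in spaces with faithful traces, and tensor them index by index. Collins and Gaudreau Lamarre proved that, outside of one exceptional case, the resulting family can be $*$-free only by inheriting its freeness from a single factor. We give a short, self-contained proof of their theorem. It rests on one lemma about the ratio $|\phi(x)|^2/\phi(xx^*)$, and it treats unitary and non-unitary variables at once. By a separate argument, we also show that the conclusion holds in the exceptional case.
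\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating Observations}

A $*$-free family of Haar unitaries stays $*$-free when each of its members is tensored with an arbitrary unitary. Here one tensor factor supplies the freeness, and the other merely fails to destroy it. Collins and Gaudreau Lamarre \cite{CGL} formalized this mechanism and asked whether freeness can arise in a tensor product in any other way. Their main theorem says that it essentially cannot, provided that the factors are themselves $*$-free and the states are faithful traces.

Random matrix versions of the mechanism were later studied in \cite{CGLM}. Lancien, Oliveira Santos and Youssef \cite[Corollary 1.2]{LSY} recovered a special case of the theorem from a central limit theorem. We know of no proof of the full statement other than the original one, and our purpose is to give a simpler one.

\subsection{Main Problem}\label{sec:setting}

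Let $(\A_1,\phi_1),\ldots,(\A_K,\phi_K)$ be $*$-probability spaces, and write $(\A,\phi)$ for their tensor product. We are given an index set $I$ with at least two elements and families $\ba_k=(a_{k;i}:i\in I)$ in $\A_k$. Put
$$D_i=a_{1;i}\otimes\cdots\otimes a_{K;i},\qquad \D=(D_i:i\in I).$$
The problem is to describe when $\D$ is $*$-free. By a {\bf scalar} we mean a complex multiple of the unit, and by a {\bf $*$-word} a nonempty product of the symbols $X$ and $X^*$.

\begin{definition}[{\cite[Definition 1.4]{CGL}}]\label{def:TFC}
The family $\ba_k$ is {\bf dominating} if it is $*$-free and, for all $i\in I$ and all $*$-words $M$,
\begin{enumerate}[(i)]
\item $\phi(M(D_i))=0$ implies $\phi_k(M(a_{k;i}))=0$; and
\item $\phi(M(D_i))\neq0$ implies that $M(a_{l;i})$ is a scalar for each $l\ne k$.
\end{enumerate}
The {\bf tensor freeness conditions} (TFC) hold if some $\ba_k$ is dominating.
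\end{definition}

The TFC are sufficient for $\D$ to be $*$-free \cite[Proposition 1.5]{CGL}. We are concerned only with their necessity.

\subsection{$*$-Free Families}

The result to be reproved is the following.

\begin{theorem}[{\cite[Theorem 1.8]{CGL}}]\label{thm:main}
Assume that each $\phi_k$ is a faithful trace, that each $\ba_k$ is $*$-free, and that no $D_i$ is a scalar (in particular, no $D_i$ is zero). If $\D$ is $*$-free, then:
\begin{enumerate}
\item At most one of the families $\ba_k$ has a member that is not a multiple of a unitary.
\item If $\ba_k$ has such a member, then $\ba_k$ is dominating.
\item If $\phi(M(D_i))\ne0$ and $M(a_{k;i})$ is not a scalar, for some $i\in I$ and some $*$-word $M$, then $\ba_k$ is dominating.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CGL}, claim (3) carries the further hypothesis that the variables are multiples of unitaries, which we will not need. The assumption $|I|\geq2$ is implicit there. It cannot be omitted, since a family with one member is always $*$-free.
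\end{remark}

Our two tools come from the original proof, and both are reproved below: the formula for $\phi(bcb^*c^*)$ when $b$ and $c$ are $*$-free, and conjugation by a centered unitary. In \cite{CGL} they are applied to the three claims in turn. Each claim splits into subcases with their own moment computations, and these draw on an appendix of seven results about polynomials.

We instead express everything through the ratio $\rho(x)=|\phi(x)|^2/\phi(xx^*)$. Domination by $\ba_k$ then becomes the single identity $\rho(y)=\rho(y_k)$, where $y$ is a nonzero $*$-word in some $D_i$ and $y_k$ is its $k$-th tensor factor. One lemma produces this identity (Lemma \ref{lem:key}; its numerical content is close to \cite[Propositions A.3 and A.7]{CGL}). Non-unitary variables need no separate treatment, because $D_iD_i^*$ is just another word of nonzero mean. Moments of longer words need not be computed, because a conjugated word is just another input to the same lemma.

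\subsection{The Missing Case}

Theorem \ref{thm:main} says nothing when every $*$-word in a single $D_i$ is centered or scalar. This case is settled in \cite[Section 6]{CGL} for $K=2$ and left open for $K\ge3$ \cite[Question 6.1]{CGL}. As a complement to the short proof, we settle it for all $K$.

\begin{theorem}\label{thm:complete}
Under the assumptions of Theorem \ref{thm:main}, if $\D$ is $*$-free, then the TFC hold.
\end{theorem}

The additional ingredient concerns groups. A {\bf character} of a group is a positive definite, conjugation invariant function with value $1$ at the neutral element $e$. An example is the indicator function $\delta_e$ of $\{e\}$.

\begin{proposition}\label{prop:characters}
Let $\Gamma=A*B$ be a free product of groups with $|A|\ge3$ and $|B|\ge2$. If two characters $\chi,\psi$ of $\Gamma$ satisfy $\chi\psi=\delta_e$, then $\chi=\delta_e$ or $\psi=\delta_e$.
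\end{proposition}

In the language of Dudko and Jiang \cite{DJ}, the regular character of $\Gamma$ is non-factorizable. They ask whether this holds for nonabelian free groups \cite[Question 3.21]{DJ}, and their paper covers the characters of the rank two free group that measure fixed-point sets of probability-preserving actions. Our proof adapts the classical use of commutators to intersect two normal subgroups. It combines this with averaging over conjugates, a device familiar from Bekka's work on character rigidity \cite{Bekka}.

\subsection{Organization}

Section \ref{sec:background} contains the elementary facts that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and that proof uses nothing from later sections. Section \ref{sec:missing} treats Proposition \ref{prop:characters} and Theorem \ref{thm:complete}. Section \ref{sec:discussion} shows by an example that the freeness of the factors cannot be dropped.

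\section{Background in Free Probability}\label{sec:background}

In this section, $\BC$ is a unital complex $*$-algebra and $\tau$ is a {\bf faithful trace} on it. That is, $\tau$ is linear, $\tau(1)=1$, $\tau(bc)=\tau(cb)$, and $\tau(bb^*)>0$ for $b\neq0$. An element $b$ is {\bf centered} if $\tau(b)=0$. A general reference is \cite{NS}.

\subsection{$*$-Probability Spaces}

For $b\neq0$, define
$$\rho(b)=\frac{|\tau(b)|^2}{\tau(bb^*)}.$$
We use the same letter in every space. The ratio is unchanged when $b$ is rescaled or conjugated by a unitary, and it has the following properties.
\begin{enumerate}[(a)]
\item We have $0\le\rho(b)\le1$. Moreover, $\rho(b)=0$ exactly when $b$ is centered, and $\rho(b)=1$ exactly when $b$ is a scalar. This is the Cauchy--Schwarz inequality for $b$ and $1$.
\item We have $\rho(bb^*)>0$, and $\rho(bb^*)=1$ exactly when $b$ is a multiple of a unitary. Indeed, if $bb^*=1$, then $1-b^*b$ is a self-adjoint idempotent of trace $0$, so it vanishes.
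\item A tensor product of faithful traces is a faithful trace on the algebraic tensor product, because a tensor product of inner products is an inner product. For a nonzero elementary tensor $x=x_1\otimes\cdots\otimes x_K$,
$$\rho(x)=\rho(x_1)\cdots\rho(x_K).$$
\end{enumerate}

\subsection{$*$-Freeness}

Unital $*$-subalgebras of $\BC$ are {\bf $*$-free} if a product of centered elements taken from them is centered whenever neighboring factors come from subalgebras with different indices. Elements are $*$-free if the unital $*$-algebras they generate are. A scalar is $*$-free from every element.

The first lemma is a normalized form of a textbook computation \cite[Example 5.15]{NS}, and the second is \cite[Remark 2.9]{CGL}.

\begin{lemma}\label{lem:moment}
If $b,c\ne0$ are $*$-free, then
$$\frac{\tau(bcb^*c^*)}{\tau(bb^*)\,\tau(cc^*)}=\rho(b)+\big(1-\rho(b)\big)\rho(c).$$
\end{lemma}

\begin{proof}
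Write $b=\tau(b)+b_0$ and $c=\tau(c)+c_0$, and expand $bcb^*c^*$. By freeness, the term $b_0c_0b_0^*c_0^*$ has trace zero. So does any term containing exactly one of $b_0,b_0^*$ or exactly one of $c_0,c_0^*$: up to a cyclic permutation, it is a centered element of one algebra times an element of the other. The remaining terms contribute
$$|\tau(b)|^2|\tau(c)|^2+|\tau(b)|^2\tau(c_0c_0^*)+\tau(b_0b_0^*)|\tau(c)|^2
=|\tau(b)|^2\tau(cc^*)+\big(\tau(bb^*)-|\tau(b)|^2\big)|\tau(c)|^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:conj}
If a centered unitary $u$ is $*$-free from a unital $*$-subalgebra $\BC_1$, then $u\BC_1u^*$ and $\BC_1$ are $*$-free.
\end{lemma}

\begin{proof}
The centered elements of $u\BC_1u^*$ are the $ubu^*$ with $b\in\BC_1$ centered. An alternating product of these with centered elements of $\BC_1$, once written out, alternates between centered elements of $\BC_1$ and the centered elements $u,u^*$. Hence its trace is zero.
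\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We work under the hypotheses of Theorem \ref{thm:main}, including the $*$-freeness of $\D$. Let $W_i$ be the set of nonzero elements $M(D_i)$, where $M$ is a $*$-word, and let $W=\bigcup_{i\in I}W_i$. We write $x_1,\ldots,x_K$ for the factors of an elementary tensor $x$; thus $x_l=M(a_{l;i})$ if $x=M(D_i)$.

\subsection{General Strategy of Proof}

All three claims will come from the identity
\begin{equation}\label{eq:dom}
\rho(y)=\rho(y_k)\qquad\text{for all }y\in W.
\end{equation}

\begin{lemma}\label{lem:dom}
If \eqref{eq:dom} holds for some $k$, then $\ba_k$ is dominating, and $a_{l;i}$ is a multiple of a unitary for all $l\ne k$ and $i\in I$.
\end{lemma}

\begin{proof}
Let $y=M(D_i)$. If $\phi(y)\ne0$, then \eqref{eq:dom} and (c) give $\prod_{l\ne k}\rho(y_l)=1$, so $y_l$ is a scalar for every $l\ne k$. This is condition (ii) of Definition \ref{def:TFC}. Taking $y=D_iD_i^*$ and using (b), we see that each $a_{l;i}$ with $l\ne k$ is a nonzero multiple of a unitary.

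Now let $\phi(y)=0$. If $y\ne0$, then $\rho(y_k)=\rho(y)=0$. If $y=0$, then $y_k=0$, since the other factors are invertible. Either way $\phi_k(y_k)=0$, which is condition (i).
\end{proof}

Call two nonzero elementary tensors $x,y$ {\bf fully free} if $x,y$ are $*$-free and, for every $l$, so are $x_l,y_l$. By hypothesis, $x\in W_i$ and $y\in W_j$ are fully free whenever $i\ne j$.

\begin{lemma}\label{lem:key}
Let $x,y$ be fully free. If $\rho(x)>0$ and $\rho(x_k)<1$, then $\rho(y)=\rho(y_k)$.
\end{lemma}

\begin{proof}
Put $p_l=\rho(x_l)$ and $q_l=\rho(y_l)$. Applying Lemma \ref{lem:moment} to both sides of the identity $\phi(xyx^*y^*)=\prod_l\phi_l(x_ly_lx_l^*y_l^*)$ gives
\begin{equation}\label{eq:key}
\rho(x)+\big(1-\rho(x)\big)\rho(y)=\prod_{l=1}^K\big(p_l+(1-p_l)q_l\big).
\end{equation}
For $S\subset\{1,\ldots,K\}$, let $w_S=\prod_{l\in S}(1-p_l)\prod_{l\notin S}p_l$. These weights are nonnegative, their sum is $1$, and $w_\varnothing=\rho(x)$. The right side of \eqref{eq:key} expands as $\sum_Sw_S\prod_{l\in S}q_l$. Subtracting the left side, we get
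$$\sum_{S\ne\varnothing}w_S\Big(\prod_{l\in S}q_l-\rho(y)\Big)=0.$$
Since $\rho(y)=q_1\cdots q_K$ and $0\le q_l\le1$, every term is nonnegative, so every term is zero. The hypotheses on $x$ give $w_{\{k\}}>0$, and therefore $q_k=\rho(y)$.
\end{proof}

\subsection{One Word Determines the Dominating Family}

\begin{proposition}\label{prop:one}
If some $x\in W$ has $\rho(x)>0$ and $\rho(x_k)<1$, then \eqref{eq:dom} holds.
\end{proposition}

\begin{proof}
Say $x\in W_i$. Lemma \ref{lem:key} gives $\rho(y)=\rho(y_k)$ for all $y\in W_j$ with $j\ne i$. Now let $y\in W_i$. By the same lemma, it is enough to find $x'$, fully free from $y$, with $\rho(x')>0$ and $\rho(x'_k)<1$. Fix $j\ne i$.

\smallskip
\noindent{\bf (1).} Suppose that some $z\in W_j$ has $0<\rho(z)<1$. We already know that $\rho(z_k)=\rho(z)$, so $x'=z$ will do.

\smallskip
\noindent{\bf (2).} Suppose that $\rho$ takes only the values $0$ and $1$ on $W_j$. Then $\rho(D_j)=0$, since $D_j$ is not a scalar, and $\rho(D_jD_j^*)=1$. By (b) and (c), the $a_{l;j}$ can be rescaled to unitaries $u_l$. The tensor $u=u_1\otimes\cdots\otimes u_K$ is then a centered unitary. Set
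$$x'=uxu^*,\qquad x'_l=u_lx_lu_l^*.$$
Then $\rho(x')=\rho(x)>0$ and $\rho(x'_k)=\rho(x_k)<1$, and $x'$ is $*$-free from $y$ by Lemma \ref{lem:conj}.

It remains to check that $x'_l$ is $*$-free from $y_l$ for each $l$. If $x_l$ is a scalar, then so is $x'_l$, and there is nothing to prove. Otherwise $\rho(x_l)<1$, and Lemma \ref{lem:key}, applied to the pair $x,u$ with $l$ in place of $k$, gives $\rho(u_l)=\rho(u)=0$. Thus $u_l$ is centered, and Lemma \ref{lem:conj} applies in $\A_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For claim (3), apply Proposition \ref{prop:one} to $x=M(D_i)$, and then Lemma \ref{lem:dom}. If $a_{k;i}$ is not a multiple of a unitary, then by (b) the proposition applies to $x=D_iD_i^*$. The two conclusions of Lemma \ref{lem:dom} are then claims (2) and (1).
\end{proof}

\section{Proof of Theorem \ref{thm:complete}}\label{sec:missing}

\subsection{Characters of Free Products}

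We will use Schur's theorem that the entrywise product of two positive semidefinite matrices is positive semidefinite. In particular, a product of characters is a character.

\begin{lemma}\label{lem:average}
Let $\chi$ be a character of a group $\Gamma$, let $g_1,\ldots,g_N$ be conjugates of $g\in\Gamma$, and let $(c_{pq})$ be a positive semidefinite $N\times N$ matrix. Then
$$\sum_{p,q}c_{pq}\,\chi(g_p^{-1}g_q)\ge|\chi(g)|^2\sum_{p,q}c_{pq}.$$
\end{lemma}

\begin{proof}
The numbers $\chi(g_p^{-1}g_q)-|\chi(g)|^2$ form the Gram matrix of the vectors $g_p-\chi(g)e\in\C\Gamma$ for the positive semidefinite form $(v,w)\mapsto\chi(v^*w)$. The entrywise product of this matrix with $(c_{pq})$ is positive semidefinite, so the sum of its entries is nonnegative.
\end{proof}

The next lemma is a routine manipulation of reduced words, of the kind used in \cite{PS}.

\begin{lemma}\label{lem:words}
Let $\Gamma=A*B$ with $|A|\ge3$ and $|B|\ge2$, and let $g,h\in\Gamma\setminus\{e\}$. There are conjugates $g_1,g_2,\ldots$ of $g$ and $h_1,h_2,\ldots$ of $h$ such that $g_p^{-1}g_q$ and $h_m^{-1}h_n$ do not commute when $p\ne q$ and $m\ne n$.
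\end{lemma}

\begin{proof}
Fix distinct $a,a'\in A\setminus\{e\}$, and fix $b\in B\setminus\{e\}$. Say that a nontrivial element has type $A$ if its reduced word begins and ends with letters from $A$, and define type $B$ likewise. Elements of different types do not commute, since their two products begin in different factors. Conjugation by $b$ turns type $A$ into type $B$, and conjugation by $a$ turns type $B$ into type $A$. A nontrivial element of neither type acquires type $A$ upon conjugation by at least one of $a,a'$. We may therefore assume that $g$ and $h$ have type $B$.

Let $t_p=(ba)^pba'$. For $p<q$, the element
$$t_p^{-1}t_q=(a'^{-1}a)(ba)^{q-p-1}ba'$$
has type $A$, and so does its inverse. Put $g_p=t_pgt_p^{-1}$. For $p\ne q$, there is no cancellation between the five factors of
$$g_p^{-1}g_q=t_p\cdot g^{-1}\cdot(t_p^{-1}t_q)\cdot g\cdot t_q^{-1},$$
so this element has type $B$. For the same reason, if $h_m=at_mht_m^{-1}a^{-1}$, then $h_m^{-1}h_n$ has type $A$ for $m\ne n$.
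\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:characters}]
Replacing $\chi,\psi$ by $|\chi|^2,|\psi|^2$, we may assume that both are nonnegative. It suffices to show that $\chi(g)\psi(h)=0$ for all $g,h\ne e$. Take $g_p,h_m$ as in Lemma \ref{lem:words}. For $1\le p,q,m,n\le N$, write
$$\alpha=g_p^{-1}g_q,\qquad\beta=h_m^{-1}h_n,\qquad w=\alpha\beta\alpha^{-1}\beta^{-1}.$$
By cyclically permuting its factors, we see that $w$ is conjugate to each of
\begin{equation}\label{eq:two}
(g_p\beta g_p^{-1})^{-1}(g_q\beta g_q^{-1})\qquad\text{and}\qquad(h_m\alpha^{-1}h_m^{-1})^{-1}(h_n\alpha^{-1}h_n^{-1}).
\end{equation}
Summing over all four indices, we claim that
$$\sum\chi(w)\psi(w)\ \ge\ \sum\chi(w)\psi(\beta)^2\ \ge\ \sum\chi(\alpha)^2\psi(\beta)^2\ \ge\ N^4\chi(g)^4\psi(h)^4.$$
Each step is an instance of Lemma \ref{lem:average}.
\begin{enumerate}
\item Fix $m,n$. By the first expression in \eqref{eq:two}, the matrix $c_{pq}=\chi(w)$ is positive semidefinite. Apply the lemma to $\psi$ and the conjugates $g_p\beta g_p^{-1}$ of $\beta$.
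\item Fix $p,q$. The matrix $c_{mn}=\psi(h_m^{-1}h_n)^2$ is positive semidefinite. Using the second expression in \eqref{eq:two}, apply the lemma to $\chi$ and the conjugates $h_m\alpha^{-1}h_m^{-1}$ of $\alpha^{-1}$.
\item The third sum is a product of a sum over $p,q$ and a sum over $m,n$. Apply the lemma to the characters $\chi^2$ and $\psi^2$, with all coefficients equal to $1$.
\end{enumerate}
Since $\chi\psi=\delta_e$, the first sum counts the quadruples for which $w=e$. These have $p=q$ or $m=n$, so there are at most $2N^3$ of them. Letting $N\to\infty$ gives $\chi(g)\psi(h)=0$.
\end{proof}

\subsection{The Missing Case}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Lemma \ref{lem:dom}, it suffices to prove \eqref{eq:dom} for some $k$. If some $x\in W$ has $0<\rho(x)<1$, then $\rho(x_k)<1$ for some $k$, and Proposition \ref{prop:one} applies. So assume that every element of $W$ is centered or scalar.

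Then each $D_iD_i^*$ is a scalar, and by (b) and (c) we may rescale so that all $a_{k;i}$ are unitary. The elements of $W_i$ are now the integer powers of $D_i$. The integers $n$ for which $D_i^n$ is a scalar form a group $d_i\Z$, where $d_i=0$ or $d_i\ge2$. By (c), each $a_{k;i}^{d_i}$ is a scalar. After multiplying the $a_{k;i}$ by suitable phases, we may assume that $a_{k;i}^{d_i}=1$.

Let $\Gamma$ be the free product of the cyclic groups $\langle s_i\rangle\cong\Z/d_i\Z$, $i\in I$. The assignment $s_i\mapsto a_{k;i}$ defines a homomorphism $\pi_k$ from $\Gamma$ to the unitary group of $\A_k$, and $\chi_k=\phi_k\circ\pi_k$ is a character. For $g\ne e$, the element $\pi_1(g)\otimes\cdots\otimes\pi_K(g)$ is an alternating product of nonscalar, hence centered, powers of the $D_i$. The $*$-freeness of $\D$ therefore gives
$$\chi_1\cdots\chi_K=\delta_e.$$

\noindent{\bf (1).} Suppose that $|I|\ge3$ or that some $d_i\ne2$. Then $\Gamma=A*B$ with $|A|\ge3$ and $|B|\ge2$. By Proposition \ref{prop:characters} and induction on the number of factors, $\chi_k=\delta_e$ for some $k$. Thus $\rho(a_{k;i}^n)$ and $\rho(D_i^n)$ both equal $1$ if $n\in d_i\Z$, and both equal $0$ otherwise. This is \eqref{eq:dom}.

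\smallskip
\noindent{\bf (2).} Suppose that $I=\{1,2\}$ and $d_1=d_2=2$, so that $W=\{1,D_1,D_2\}$. Identity \eqref{eq:key} holds for any fully free pair, and for $x=D_1$, $y=D_2$ its left side is zero. Hence $p_k+(1-p_k)q_k=0$ for some $k$. This means $\rho(a_{k;1})=\rho(a_{k;2})=0$, which again is \eqref{eq:dom}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Together with the sufficiency of the TFC, Theorem \ref{thm:complete} characterizes the $*$-freeness of $\D$ under the assumptions of Theorem \ref{thm:main}. It is asked in \cite[Question 3.4]{CGL} whether traciality alone makes the TFC necessary, with no freeness assumed of the $\ba_k$. The one free product excluded from Proposition \ref{prop:characters} shows that it does not.

\begin{example}
Let $\Gamma=\Z/2\Z*\Z/2\Z$, with generators $s,t$. For $k=1,2$, define the class function $\chi_k$ to be $1$ at $e$, $1/4$ at $(st)^{\pm k}$, and $0$ elsewhere. The matrix $(\chi_k(g^{-1}h))_{g,h\in\Gamma}$ is the identity plus a self-adjoint operator of norm at most $1/2$, so $\chi_k$ extends to a faithful trace $\phi_k$ on $\A_k=\C\Gamma$. Take $\ba_1=\ba_2=(s,t)$. Since $\chi_1\chi_2=\delta_e$, the pair $(s\otimes s,t\otimes t)$ is $*$-free. However, $s$ and $t$ are centered for $\phi_k$ while $(st)^k$ is not. Hence neither $\ba_1$ nor $\ba_2$ is $*$-free, and the TFC fail.
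\end{example}

\end{document}
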